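\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Morphing Arbitrary 1-Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing is $1$-planar if each edge is crossed at most once. Angelini, Bekos, Montecchiani, and Pfister constructed topology-preserving morphs for a family of $1$-planar drawings in which uncrossed edges surround every crossing, and asked whether this restriction is needed. We show that it is not: any two topologically equivalent $1$-planar straight-line drawings are joined by a piecewise-linear morph. When uncrossed edges do surround every crossing, we show that $O(n)$ linear steps suffice for $n$ vertices, which is optimal.
\end{abstract}

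\section{Introduction}

A \emph{morph} moves the vertices of one straight-line drawing continuously to their positions in another, without changing the topology of the drawing. The two drawings must therefore be topologically equivalent. The basic question is whether this necessary condition is also sufficient.

For planar drawings it is, as shown by Cairns~\cite{cairns} for triangulations and by Thomassen~\cite{thom83} in general. Floater and Gotsman~\cite{fg} obtained morphs by varying the coefficients of Tutte's barycentric equations~\cite{tutte}. Alamdari et al.~\cite{alamdari} proved that $O(n)$ linear steps always suffice and that $\Omega(n)$ may be needed. The same bound holds for morphs that preserve convexity~\cite{convex} or increase it~\cite{kleist}.

The question for drawings with crossings was raised in~\cite{icalp}. The planar results do not answer it, because an edge may not bend at a crossing. The strongest positive result we know is due to Angelini, Bekos, Montecchiani, and Pfister~\cite{abmp}. It concerns \emph{kite-planar} $1$-planar drawings. In such a drawing the end-vertices of any two crossing edges are joined by a cycle of four uncrossed \emph{kite edges}, and no crossed edge leads from this cycle to a vertex inside it. Those authors asked whether their theorem extends to all $1$-planar drawings, and whether kite-planar drawings can be morphed along trajectories of bounded complexity.

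\smallskip\noindent\emph{Our contribution.} We answer both questions positively. The main result has no hypothesis other than $1$-planarity.

\begin{theorem}\label{thm:main}
Any two topologically equivalent $1$-planar straight-line drawings of a graph are joined by a morph consisting of finitely many linear steps.
\end{theorem}

The new difficulty is that a missing kite edge may be blocked by many other edges. Vertices can then reach into a crossing from all sides, and moving them out of the way displaces the edges of further crossings, possibly in a cycle. We resolve these dependencies by letting all the obstructions retreat at once and at the same rate. This argument does not bound the number of steps in terms of $n$. If the kite edges are present, as is assumed throughout~\cite{abmp}, we obtain the optimal bound, with no condition on the edges inside a kite.

\begin{theorem}\label{thm:linear}
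If, in addition, the four kite edges of every crossing are present and uncrossed, then $O(n)$ linear steps suffice, where $n$ is the number of vertices. This is optimal up to a constant factor.
\end{theorem}

\noindent\emph{Paper structure.} Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:outline} outlines the induction. Sections~\ref{sec:base} and~\ref{sec:rec} treat its base case and its recursive case. Section~\ref{sec:impl} proves Theorem~\ref{thm:linear} and lists consequences, and Section~\ref{sec:open} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Drawings and morphs.} Graphs are simple and need not be connected. In a \emph{drawing}, vertices are distinct points and edges are segments with no vertex in their interior. A \emph{cell} is a component of the complement of the drawing. Two drawings are \emph{(topologically) equivalent} if an orientation-preserving homeomorphism of the plane maps each vertex and edge of one to its counterpart in the other.

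A \emph{morph} is a continuous family of drawings. A crossing can appear or disappear only when a vertex meets an edge, so a morph that starts at a $1$-planar drawing consists of equivalent drawings. In a \emph{linear step} every vertex has constant velocity. The drawings of a graph form an open subset of $\mathbb R^{2n}$, so every morph can be replaced by finitely many linear steps.

\smallskip\noindent\textbf{Patches.} We will cut drawings along crossed edges, which calls for a slightly larger class of objects. A \emph{patch} is a $1$-planar drawing enclosed by a strictly convex \emph{outer polygon} of uncrossed edges, together with a set of stubs. A \emph{stub} is a segment from a vertex to an interior point of an uncrossed edge, and its interior meets nothing else. The point on the edge is a \emph{junction}, and each edge carries at most one. In a morph of patches, junctions may slide along their edges and the outer polygon stays strictly convex. The \emph{skeleton} is the plane graph formed by all vertices and the uncrossed edges.

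A \emph{node} is a crossing or a junction. Its \emph{corners} are the end-vertices of the edges, or of the edge and the stub, that meet there. Its \emph{arms} are the segments joining it to its corners. Two non-collinear arms $ca,cb$ of a node $c$ span a triangle $acb$, the \emph{wedge} with \emph{apex} $c$ and \emph{base} $ab$. A crossing has four wedges and a junction has two. A wedge is \emph{empty} if its interior is a cell, in which case its base is an uncrossed edge.

\smallskip\noindent\textbf{Guards and frames.} A \emph{guard} of a wedge $acb$ is a vertex $g$ in its interior that is adjacent to $a$ and $b$, is not a corner of any node, and is such that the quadrilateral $acbg$ bounds a cell. We also call $a,b$ the corners of $g$ and $ab$ its base, and we write $\Delta_g$ for the closed triangle $agb$. The edges at $g$ are uncrossed, carry no junction, and leave $g$ within the angle of $\Delta_g$.

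A \emph{frame} is a patch in which every non-empty wedge has a guard and every inner face of the skeleton that contains no crossing or stub is a triangle. Nothing crosses an arm, by $1$-planarity, so a guard can be inserted close to the apex of any non-empty wedge. Inserting the missing guards and triangulating therefore completes any patch to a frame. A prescribed non-edge can be kept a non-edge: if the triangulation uses it, subdivide it and join the new vertex to the two opposite vertices.

In a frame, each node has its own face of the skeleton, its \emph{node face}. This face is bounded by a cycle through the corners and guards of the node, and lies in the convex hull of the corners, the \emph{corner polygon}. Hence all inner angles of the skeleton are smaller than $\pi$, except for one angle at each guard. An inner vertex that is not a guard is \emph{ordinary}. It lies in the interior of the convex hull of its neighbors. Here and below, the neighbors of a vertex in a frame are its neighbors in the skeleton.

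\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{sec:outline}

Enclosing the two drawings in a large triangle reduces Theorem~\ref{thm:main} to the following statement.

\begin{proposition}\label{prop:patch}
Any two equivalent patches are joined by a morph.
\end{proposition}

We use induction on the number of non-empty wedges. If there are none, it suffices to keep the node faces convex. Otherwise we choose a non-empty wedge and morph both patches until its base can be inserted as an edge, or until a part attached to its two corners can be cut off. The main step is Lemma~\ref{lem:retreat}, which makes such progress at \emph{some} wedge. Lemma~\ref{lem:target} then directs the progress to the chosen one.

The base case uses two known results. A planar drawing is \emph{strictly convex} if every face is bounded by a strictly convex polygon. A $2$-connected plane graph is \emph{internally $3$-connected} if adding a vertex adjacent to all its outer vertices makes it $3$-connected.

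\begin{theorem}[Angelini et al.~\cite{convex}; see also~\cite{abmp}]\label{thm:convex}
Two strictly convex drawings of an $n$-vertex plane graph are joined by $O(n)$ linear steps through strictly convex drawings. If the two drawings have the same outer triangle, this triangle can be kept fixed.
\end{theorem}

The second result goes back to Hong and Nagamochi~\cite{hn}. The form below is taken from Section~2 of Kleist et al.~\cite{kleist}.

\begin{theorem}[\cite{hn,convex,kleist}]\label{thm:redraw}
Consider a planar drawing of an internally $3$-connected graph with a strictly convex outer polygon, in which every face is bounded by two strictly $y$-monotone paths. One planar linear step, which keeps the outer polygon and all $y$-coordinates fixed, turns it into a strictly convex drawing.
\end{theorem}

During such a step the signed area of any three vertices is an affine function of time. Thus a face that is strictly convex at the start stays so throughout.

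\section{Base case}\label{sec:base}

The next proof adapts the edge-insertion method of Alamdari et al.~\cite{alamdari}.

\begin{lemma}\label{lem:base}
Two equivalent $n$-vertex patches whose wedges are all empty are joined by $O(n)$ linear steps. If they have the same outer triangle, it can be kept fixed.
\end{lemma}
\begin{proof}
Slide each junction so that it divides its edge in the same ratio in both patches, and keep this ratio from now on. In the skeleton, each stub lies in a triangular face and each crossing in a strictly convex quadrilateral face. It suffices to morph the skeleton while keeping these quadrilaterals strictly convex.

In every other inner face, draw a new cycle close to each boundary component and triangulate the strip between the two. To do this identically in both drawings, place two new vertices on the trisectors of each angle, close to its vertex, and three around each isolated vertex. This adds $O(n)$ vertices. The faces that remain to be treated are bounded by disjoint new cycles.

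Let $u,w,v$ be consecutive on such a cycle of length at least four. In each drawing, we insert the edge $uv$ into the untreated face using one step. Add a temporary vertex $r$ adjacent to $u$ and $v$, on the bisector of the angle at $w$ and close to $w$. Triangulate all inner faces with temporary edges, except for $uwvr$ and the quadrilaterals of the crossings, keeping $uv$ a non-edge as in Section~\ref{sec:prelim}.

No diagonal of a remaining quadrilateral is an edge of this plane graph or a diagonal of another quadrilateral. After adding a vertex adjacent to all outer vertices, any two faces therefore meet in at most a vertex or an edge. So the graph is internally $3$-connected. Choose generic coordinates in which the reflex vertex of $uwvr$, if there is one, lies between its two neighbors on that face in height. All faces are then $y$-monotone, and Theorem~\ref{thm:redraw} makes $uwvr$ strictly convex. Insert $uv$ and delete the temporary elements.

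After $O(n)$ steps all new cycles have been shortened to triangles. Each connected component is now drawn strictly convex. Each one except the outermost is bounded by a triangle and lies in a triangular face of its parent component.

Process the components from the outside in. Morph the current component by Theorem~\ref{thm:convex}, and let everything inside a triangular face keep its barycentric coordinates. Then bring the outer triangles of its children to their targets, with their contents following affinely. To do so, shrink them all, translate them one at a time along two-segment paths that avoid the others, correct their shapes, and enlarge them. This takes $O(1)$ steps per child, since an orientation-preserving linear map is the product of a positive definite map and two rotations by less than $\pi$. The total is $O(n)$ steps.
\end{proof}

\section{Recursive case}\label{sec:rec}

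\noindent\textbf{Cutting off a lens.} Let $g$ be a guard with base $ab$ in a patch $\Gamma$. If $ab$ is an edge, crossed or not, we call $\Delta_g$ a \emph{lens}. If $ab$ is not an edge and $h$ is another guard with base $ab$ such that $agbh$ is a strictly convex quadrilateral, we also call this quadrilateral a lens.

Cutting along a lens produces two patches. The \emph{inner part} is everything in the closed lens. The \emph{outer part} is obtained by replacing the lens with the edge $ab$. An edge that crosses $ab$ is split into two stubs, one in each part. The wedges of $g$ and $h$ become empty wedges of the outer part. Every other wedge passes to one of the parts, where it is still empty if it was empty and still has its guard if it had one. So both parts have fewer non-empty wedges than $\Gamma$, and both are frames if $\Gamma$ is.

The idea of making a subdrawing thin and carrying it along an edge comes from~\cite{abmp}. Projective maps allow us to do this even when the edge is crossed.

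\begin{lemma}\label{lem:lift}
Given morphs of the two parts of $\Gamma$, there is a morph of $\Gamma$ that ends with the final outer part and a projective image of the final inner part. If the two final parts arise by cutting a patch $\Gamma'$ along the corresponding lens, then $\Gamma$ can be morphed to $\Gamma'$.
\end{lemma}
\begin{proof}
For drawings $A$ and $B$ of the inner and the outer part, and for small $\varepsilon>0$, we define a \emph{thin placement} of $A$ along the edge $ab$ of $B$.

Suppose first that the cut splits no edge. Place $g$, and $h$ if it exists, at the appropriate one of the points $\frac12(a+b)\pm\varepsilon J(b-a)$, where $J$ is the rotation by $\pi/2$. Extend this to an affine map of the triangle or a projective map of the quadrilateral.

Suppose next that the cut splits an edge at the point $c$. In each of $A$ and $B$, take affine coordinates with origin $c$ and $a=(-1,0)$. As second basis vector take the unit vector parallel to the stub that points to the side of the lens. Write $b=(\beta,0)$ in $A$ and $b=(\beta',0)$ in $B$. Map $A$ into $B$ by
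\[
(x,y)\longmapsto\frac{((1-\sigma)x,\;y)}{1+\sigma x+\mu y},
\qquad \sigma=\frac{\beta-\beta'}{\beta(1+\beta')},\quad \mu=\frac1\varepsilon .
\]
The denominator is positive at $a$ and $b$, and also at $g$ when $\varepsilon$ is small. The map matches $a,b,c$ and aligns the two stubs into a straight edge. The image of $g$ tends to $c$ as $\varepsilon\to0$.

In both cases the placement depends continuously on $A$ and $B$. By compactness, one value of $\varepsilon$ ensures that the image of $A$ meets $B$ only along $ab$ throughout the given morphs. It remains to join $\Gamma$, and likewise $\Gamma'$, to its thin placement. In the first case, move $g$ and $h$ straight to their new positions and let the contents follow affinely or projectively. In the second case $\sigma=0$, and we raise $\mu$ from $0$ to $1/\varepsilon$. Either way the lens stays strictly convex and inside its original position.
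\end{proof}

\medskip\noindent\textbf{Ruling out degeneracies.} A guard that has moved to an interior point of its base is called \emph{flat}. The next lemma shows that, as long as ordinary vertices are weighted averages of their neighbors, we only need to keep the guards away from the arms. Its proof follows the pattern of Tutte's non-degeneracy argument~\cite{tutte}.

\begin{lemma}\label{lem:limit}
Let $\Gamma(t)$, $0\le t<1$, be a continuous family of frames without lenses and with a fixed outer polygon. Suppose that all vertices and junctions converge as $t\to1$, and that:
\begin{enumerate}
\item[(a)] no edge and no arm of a junction has length zero in the limit;
\item[(b)] in the limit, each ordinary vertex is a convex combination of all its neighbors with positive coefficients;
\item[(c)] the distance from each guard to the two arms of its wedge is bounded away from zero.
\end{enumerate}
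Then the limit is a patch in which each guard is flat or is still in the interior of its wedge.
\end{lemma}
\begin{proof}
Pass to a sequence $t\to1$ along which the crossings converge too. A degenerate wedge is covered by its two arms. By~(c), every guarded wedge thus has a non-degenerate limit, and its guard ends in the interior or is flat.

Let $a$ be a corner of a guarded wedge $acb$ with guard $g$. The angle of the node face at $a$ contains the angle $gac$, whose limit is positive. It is contained in the angle of the corner polygon at $a$, whose limit is less than $\pi$. Indeed, for a crossing $a$ stays off the diagonal through $b$ and $c$, and for a junction the corner polygon is a triangle containing the wedge. We record this:
\begin{equation}\label{eq:corner}
\text{at a corner of a guarded wedge, both of these angles have limits in }(0,\pi).
\end{equation}

Call an inner vertex \emph{collapsed} if, in the limit, it is collinear with all its neighbors. We show that there is no such vertex.

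The \emph{star} of an inner vertex consists of its skeleton edges and, for a guard, the segment to its apex. Stars do not cross each other. The limit directions of a star lie in no open half-plane. If the vertex $u$ is not collapsed, they do not even lie in a closed half-plane. Then $u$ ends in the interior of the outer polygon, and its star cuts a disk of fixed radius into sectors whose angles are bounded away from $\pi$. The star of another vertex tending to $u$ cannot fit into such a sector. Neither can the two halves of an edge with an interior point tending to $u$. So in the limit $u$ lies on no skeleton edge other than its own.

Suppose that $D$ is a connected component of the collapsed vertices, and let $N$ be its set of neighbors outside $D$. In the limit $D\cup N$ lies on a line. If $|N|\ge3$, one vertex of $N$ lies on the closed segment between two others, and hence on a path that joins them through $D$. We have just excluded this for an inner vertex. An outer vertex would have to coincide with one of the other two, which is impossible as well. Thus $|N|\le2$.

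In $\Gamma(t)$, an ordinary vertex of $D$ is interior to the convex hull of $D\cup N$. As $|N|\le 2$, it follows that $D$ contains a guard $g$. This guard is flat in the limit. Its corners $a,b$ are not collapsed, by~\eqref{eq:corner}, so $N=\{a,b\}$. Also $ab$ is not an edge, since there is no lens.

Consider the plane graph formed by the skeleton edges incident to $D$ and the arms $ac,cb$ of the wedge of $g$. The path $acb$ lies on two of its faces, one of which is $acbg$. The other is bounded by $acb$ and a walk $Q$ from $a$ to $b$. The inner vertices of $Q$ are in $D$, since neither $a$ nor $b$ is a cutvertex of this graph. So $Q$ is a path on the boundary of a face $f$ of the skeleton. If the node face of $g$ lies to the left of the path $a,g,b$, then $f$ lies to the right of $Q$, and vice versa.

Suppose that $Q$ contains no guard whose reflex angle lies in $f$. If $f$ is a triangle, then $ab$ is an edge. Otherwise $f$ is a node face and $Q$ consists of corners of its node. If $Q$ contains all the corners, they become collinear, so the node has no guard and $ab$ is the remaining side of $f$. If $Q$ misses a corner, then $a$ and $b$ are opposite corners of a crossing. In every case $ab$ is an edge, a contradiction. Hence $Q$ contains such a guard $h\in D$. Like $g$, it has base $ab$ and becomes flat, but it lies on the other side of $ab$. Then $agbh$ is a lens for $t$ close to $1$, again a contradiction.

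So no vertex is collapsed. Consequently no inner angle of the skeleton tends to $\pi$, except possibly the reflex angles at guards. By~(a), the triangular faces have non-degenerate limits. By~(a) and~\eqref{eq:corner}, the corner polygons have strictly convex limits, and all wedges have non-degenerate limits. Finally, by~(c), the segment $gc$ splits each cell $acbg$ into two triangles with non-degenerate limits. The outer polygon is thus tiled by triangles none of which degenerates, and the limit is a patch.
\end{proof}

\medskip\noindent\textbf{Making the guards retreat.} We now come to the main step. The motion of the guards resembles the wavefront that defines the straight skeleton~\cite{skeleton}, with distances measured horizontally. At time $K$ every guard has retreated by $K$, while a maximum principle shows that no arm has advanced by noticeably more than $K$.

\begin{lemma}\label{lem:retreat}
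Every frame with at least one guard can be morphed to a frame with the same guards that has a lens, or to a patch in which at least one guard is flat and all others are in the interior of their wedges.
\end{lemma}
\begin{proof}
Suppose not. Let $\Omega$ be the set of frames that can be reached from the given one through frames, keeping the outer polygon fixed. No member of $\Omega$ has a lens. By Lemma~\ref{lem:limit}, every convergent family in $\Omega$ that satisfies (a)--(c) has its limit in $\Omega$.

\smallskip\noindent\emph{Step 1: Choosing the horizontal direction.} Consider a direction that is parallel to no edge from a guard to one of its corners, and regard it as horizontal. A guard is a \emph{peak} if it is above both its corners, a \emph{pit} if it is below both, and \emph{lateral} otherwise. Peaks and pits are \emph{extreme}. Choose $\Gamma\in\Omega$ and the direction so as to minimize the number of extreme guards. We will contradict this choice. All statements about peaks have symmetric versions for pits.

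A \emph{point} is a vertex or a junction, and a \emph{link} is an edge or an arm of a junction. We write $(x_z,y_z)$ for the position of a point $z$ in $\Gamma$. After a slight rotation, all points have distinct heights.

The \emph{cap} $C_v$ of a peak $v$ is the part of $\Delta_v$ strictly above both corners, always taken in $\Gamma$. Since nothing crosses the edges at $v$,
\begin{equation}\label{eq:cap}
\text{if a link has an end in $C_v$, then its whole part above both corners of $v$ lies in $C_v$.}
\end{equation}
For an extreme guard $v$ and $K\ge0$, consider the horizontal segment of length $2K$ between the rays from $v$ through its corners. Let $m_v(K)$ be its midpoint and $\ell_v(K)$ its height. The function $\ell_v$ is affine, decreasing for a peak and increasing for a pit.

Moving $v$ vertically changes $\ell_v(0)$. Moving it horizontally changes the slope of $\ell_v$, because its corners have distinct heights. No guard is a corner, so these functions can be perturbed independently. We may therefore assume:
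\begin{enumerate}
\item[(G)] For each $K>0$, at most one of the equations $\ell_v(K)=\ell_w(K)$ and $\ell_v(K)=y_z$ holds. Here $v\ne w$ range over the extreme guards and $z$ over all other points.
\end{enumerate}
Let $K^*\in(0,\infty]$ be the first time at which one of the following events occurs.
\begin{enumerate}
\item[(E1)] $\ell_v(K)$ is the height of a corner of $v$.
\item[(E2)] $\ell_v(K)$ is the height of a lateral guard in $C_v$.
\item[(E3)] $\ell_v(K)=\ell_w(K)$ for a peak $v$ and a pit $w$ such that some link has its upper end in $C_v$ and its lower end in $C_w$.
\end{enumerate}
Fix $K_1<K^*$, and then a sufficiently small $\varepsilon>0$. We define positions $(x_z(K),y_z(K))$ for $0\le K\le K_1$. The constants in $O(\varepsilon)$ depend only on $\Gamma$ and $K_1$.

\smallskip\noindent\emph{Step 2: Vertical motion.} An extreme guard $v$ imposes the bound $\ell_v(K)+\varepsilon(y_z-y_v)$ on the height of each point $z\in C_v$. It is an upper bound if $v$ is a peak and a lower bound if $v$ is a pit. Let $U_z(K)$ be the least upper bound and $L_z(K)$ the greatest lower bound imposed on $z$, taken to be infinite if there is none. Applying (E3) to any link at $z$ shows that $L_z(K)<U_z(K)$.

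Let $y_z(K)$ be the number in $[L_z(K),U_z(K)]$ closest to $y_z$, so that $y_z(0)=y_z$. We say that $z$ is \emph{carried} by $v$ if $y_z(K)$ equals the bound imposed by $v$. A point that is not carried has its original height. The heights have three properties.

\smallskip
(H1) \emph{The upper end $z$ of a link stays strictly above its lower end $z'$.} Suppose that $z$ is carried by a peak $v$. If $z'\in C_v$, then $U_{z'}<U_z$. Otherwise $y_{z'}<U_z$ by~\eqref{eq:cap} and (E1), and $L_{z'}<U_z$ by (E3). The case in which $z'$ is carried by a pit is symmetric. In all other cases $y_z(K)\ge y_z>y_{z'}\ge y_{z'}(K)$.

\smallskip
(H2) \emph{Lateral guards are not carried, and $y_v(K)=\ell_v(K)$ for each extreme guard $v$.} The first claim follows from (E2). For the second, it suffices to show that $\ell_v(K)<\ell_{v'}(K)$ whenever a peak $v$ lies in the cap of another peak $v'$. If this failed, then by~\eqref{eq:cap} a horizontal segment of length $2K$ would lie in the interior of $\Delta_{v'}$ at a height where the width of $\Delta_{v'}$ is at most $2K$.

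\smallskip
(H3) \emph{The height of a guard differs from those of its corners by at least some $\delta>0$ independent of $\varepsilon$.} For a corner $a$ of a peak $v$, (E1) and (E3) give
\begin{equation}\label{eq:gap}
y_a(K)\le\max\{y_a,L_a(K)\}\le\ell_v(K)-\delta .
\end{equation}
Now let $g$ be lateral, and suppose that its upper corner lies in the cap of a peak $v$. Then $g\in C_v$, or $g$ is below the higher corner of $v$. Hence $\ell_v(K_1)>y_g$, by (E2) or (E1). The lower corner is symmetric. Unless the event at $K^*$ is (E2), we even have $\ell_v(K^*)>y_g$. In that case the bound for lateral guards is also independent of $K_1$.

\smallskip\noindent\emph{Step 3: Horizontal motion.} Outer vertices stay fixed. An extreme guard $v$ is placed at $m_v(K)$. A lateral guard moves horizontally by $K$, in the direction of its base.

Every other point $z$ satisfies $\sum_j\omega_{zj}(j-z)=0$ in $\Gamma$ for some weights $\omega_{zj}>0$. Here $j$ ranges over the neighbors of $z$ or, if $z$ is a junction, over the two ends of its edge. We require
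\begin{equation}\label{eq:system}
\sum_j\omega_{zj}(K)\bigl(x_j(K)-x_z(K)\bigr)=0,
\qquad
\omega_{zj}(K)=\omega_{zj}\,\frac{y_j-y_z}{y_j(K)-y_z(K)} .
\end{equation}
The new weights are positive by (H1), and by their definition the same equation holds for the $y$-coordinates. From any $z$, repeatedly passing to a higher $j$ leads to a guard or an outer vertex. So the system has a unique solution, which is continuous in $K$. We obtain a family $\Gamma(K)$ with $\Gamma(0)=\Gamma$, in which junctions stay on their edges and (a) and (b) hold at all times.

\smallskip\noindent\emph{Step 4: The motion stays in $\Omega$.} Suppose that the family consists of frames up to time $K$. We first claim:
\begin{equation}\label{eq:near}
\text{a point carried by $v$ at time $K$ is within $O(\varepsilon)$ of $m_v(K)$.}
\end{equation}
Let $v$ be a peak and $z\ne v$ such a point. Up to time $K$, the point $z$ is below $v$ and has height at least $y_z(K)=\ell_v(K)-O(\varepsilon)$. By~\eqref{eq:gap} and the monotonicity of $L_a$, it is always above both corners of $v$. It cannot cross the edges at $v$, so it is still in the moving triangle $\Delta_v$. At time $K$ it is $O(\varepsilon)$ below $v$, while the corners are at least $\delta$ below $v$ and lie in the outer polygon. This proves~\eqref{eq:near}.

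Let $x=f_e(y)$ be the line of a link $e$ in $\Gamma$. The \emph{offset} of an end $z$ of $e$ is
\[
o_e(z)=x_z(K)-f_e(y_z(K)).
\]
Call a link \emph{low} if both its ends are carried and their current heights differ by $O(\varepsilon)$. We claim:
\begin{equation}\label{eq:offset}
|o_e(z)|\le K+O(\varepsilon)\quad\text{for each end $z$ of each link $e$ that is not low.}
\end{equation}
This is clear for outer vertices and lateral guards. Next let $e=zz'$, with $z$ carried by a peak $v$; this includes $z=v$. Then $y_z\ge\ell_v(K)-O(\varepsilon)$. There are two cases.
\begin{itemize}
\item If $y_{z'}\le\ell_v(K)$, then by~\eqref{eq:cap} the original link meets $\Delta_v$ at a height within $O(\varepsilon)$ of $\ell_v(K)$. There it is within $K+O(\varepsilon)$ of $m_v(K)$, so~\eqref{eq:near} gives the bound.
\item If $y_{z'}>\ell_v(K)$, then $z'\in C_v$. So $z'$ is carried by a peak $v'$ with $\ell_{v'}(K)\le\ell_v(K)+O(\varepsilon)$. Then $y_z\ge\ell_{v'}(K)-O(\varepsilon)$, so $z\in C_{v'}$ by~\eqref{eq:cap}, and hence $y_z(K)\le\ell_{v'}(K)$. Thus $e$ is low.
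\end{itemize}
Finally, let $z$ be an ordinary vertex or a junction that is not carried. All its offsets equal $x_z(K)-x_z$. The definition of the weights gives
\[
\sum_j\omega_{zj}(K)\bigl(f_{zj}(y_j(K))-x_z\bigr)=\sum_j\omega_{zj}(x_j-x_z)=0 .
\]
Subtracting this from~\eqref{eq:system} shows that the offset of $z$ is a weighted average of the offsets $o_{zj}(j)$. None of the links $zj$ is low. Suppose that the largest absolute offset among these points $z$ exceeded the bound already proved for all other points. Then each $j$ belonging to a maximizer would again be a maximizer, which is impossible for the highest one. This proves~\eqref{eq:offset}.

We can now verify~(c). Let $g$ be a guard, and let $e$ be a link that contains an arm of its wedge: the crossed edge if the apex is a crossing, and the arm itself otherwise. The horizontal segment of length $2K$ centered at the current position of $g$ misses the original link $e$. For an extreme guard, this segment lies in the cap and so in the interior of the original wedge. For a lateral guard, it starts at the original position of $g$ and stays in the interior of that wedge until it crosses the base. Beyond the base it cannot meet $e$, which lies on the other side of the line of the base.

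By compactness, the distance from the current position of $g$ to the convex set $e+([-K,K]\times\{0\})$ is at least some $\eta>0$, independent of $K\le K_1$ and of $\varepsilon$. If $e$ is not low, then by~\eqref{eq:offset} the current link is within $O(\varepsilon)$ of this set. If $e$ is low, then (H3) separates it from $g$ by $\delta-O(\varepsilon)$, because one of its ends is a corner of $g$.

So (c) holds uniformly for as long as the family consists of frames. Being a frame is an open condition on $K$, and Lemma~\ref{lem:limit} excludes a first failure. Hence $\Gamma(K_1)\in\Omega$.

\smallskip\noindent\emph{Step 5: The first event.} If there is no extreme guard, then $K^*=\infty$, and a lateral guard leaves the outer polygon when $K_1$ is large. This is absurd, so $K^*$ is finite. Let $K_1\to K^*$, and let $\varepsilon\to0$ so fast that all terms $O(\varepsilon)$ tend to zero. We show that (E2) is impossible, and that the other two events yield:
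\begin{enumerate}
\item[(T)] There are frames in $\Omega$, with the heights $y_z(K_1)$, in which the direction of an edge from an extreme guard $v$ to one of its corners tends to the horizontal.
\end{enumerate}

\emph{Event (E2).} Let $g\in C_v$ be lateral, where $v$ is a peak and $y_g=\ell_v(K^*)$. The upper corner of $g$ lies in $C_v$, and its current height is between $y_g$ and $\ell_v(K_1)$. By (G) it is eventually carried by $v$, so it tends to $m_v(K^*)$. By (G), the height of the lower corner stays away from $y_g$. Hence the point of the base of $g$ at height $y_g$ tends to $m_v(K^*)$. But $g$ started in the interior of $\Delta_v$, at distance less than $K^*$ from $m_v(K^*)$, and the distance it has moved in the direction of its base tends to $K^*$. So $g$ has crossed its base, contrary to Step~4.

\emph{Event (E3).} Put $\ell=\ell_v(K^*)=\ell_w(K^*)$. By (G), this height lies in the open slab above the corners of $v$ and below the corners of $w$. Within this slab, the edges from $v$ to its corners are disjoint from those of $w$ in $\Gamma$. The link in (E3) meets the slab, so by~\eqref{eq:cap} the horizontal sections of $C_v$ and $C_w$ intersect at some height in it. As we pass from this height to $\ell$, no endpoint of one section meets an endpoint of the other. So the sections still intersect at height $\ell$, where they have equal length and distinct endpoints.

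It follows that $m_v(K^*)\ne m_w(K^*)$, and that the edge from $v$ to one of its corners $b$ passes through the interior of $C_w$ at height $\ell$. This edge cannot leave $C_w$ on its way down, so $b\in C_w$. Now $y_b<\ell$ and $\ell_w(K_1)\le y_b(K_1)<\ell_v(K_1)$. By (G), $b$ is eventually carried by $w$. The edge $vb$ thus tends to the horizontal segment from $m_v(K^*)$ to $m_w(K^*)$, which gives (T).

\emph{Event (E1).} By symmetry, let $v$ be a peak with a corner $a$ such that $m_v(K^*)=(x_a+K^*,y_a)$. The corner $a$ is not carried. Indeed, if $a\in C_{v'}$ for a peak $v'$, then $v\in C_{v'}$ and $\ell_{v'}(K_1)>\ell_v(K_1)>y_a$. If $a\in C_w$ for a pit $w$, then $\ell_w(K_1)<\ell_w(K^*)\le y_a$ by (E3). If $a$ is an outer vertex, (T) follows at once. So let $a$ be ordinary. We must prevent it from catching up with $v$.

Let $u$ and $u'$ be the upper and the lower neighbor of $a$ that bound, in $\Gamma$, the angle containing the leftward direction. This angle is less than $\pi$. Clearly $u'\notin C_v$, and we claim that $u\notin C_v$. The apex $c$ of the wedge of $v$ is above both corners, and the arm $ac$ rises to the left of $av$. This arm either lies on a skeleton edge or belongs to a second wedge, whose other corner is above $c$. In both cases a skeleton edge rises from $a$ to the left of $av$. So does $au$, and the claim follows from~\eqref{eq:cap}.

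By (G), the current heights of $u$ and $u'$ therefore stay away from $y_a$. Take the points at these heights on the original rays $au$ and $au'$. The segment between them passes at least $2\theta$ to the left of $(x_a,y_a)$, for some $\theta\in(0,K^*)$ independent of $K_1$ and $\varepsilon$. By~\eqref{eq:offset}, the current segment $uu'$ meets the height $y_a$ strictly to the left of $x_a+K_1-\theta$.

If $x_a(K_1)>x_a+K_1-\theta$, continue from $\Gamma(K_1)$ by moving $a$ left to this value. During this motion keep all heights and all guards fixed, drop the equation of $a$ from~\eqref{eq:system}, and solve the others. The offset of $a$ remains at most $K_1+O(\varepsilon)$ in absolute value. So the proofs of~\eqref{eq:near}, \eqref{eq:offset} and~(c) still apply.

Condition~(b) also still holds at $a$. By the maximum principle no point moves farther left than $a$ does, so the weighted average of the neighbors of $a$ is at $a$ or horizontally to its right. The segment $uu'$ passes strictly to its left. Thus $a$ is a convex combination of this average, with a positive coefficient, and of a point of $uu'$. As in Step~4, the motion stays in $\Omega$. At its end the edge $av$ has horizontal extent at least $\theta-o(1)$ and vertical extent $o(1)$, which gives (T).

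\smallskip\noindent\emph{Step 6: Tilting.} In a frame given by (T), take as the new horizontal direction a generic ray from $v$ into $\Delta_v$ that is very close to the nearly horizontal edge. For this direction $v$ is lateral. The edges from the old lateral guards to their corners have bounded length, and by (H3) their vertical extent is bounded below independently of $K_1$. These guards therefore remain lateral when $K_1$ is close to $K^*$. The number of extreme guards has decreased, contrary to Step~1.
\end{proof}

\medskip\noindent\textbf{Performing the global morph.} Lemma~\ref{lem:retreat} gives no control over the place where progress occurs. To treat two patches together, we need to prescribe it.

\begin{lemma}\label{lem:target}
Let $ab$ be the base of a guard in a frame, and suppose that $ab$ is not an edge. The frame can be morphed to a patch in which one of its guards with base $ab$ is flat, or two of them, $g$ and $h$, form a strictly convex quadrilateral $agbh$.
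\end{lemma}
\begin{proof}
We use induction on the number of guards. Apply Lemma~\ref{lem:retreat}. If it produces a lens or a flat guard with base $ab$, we are done.

If it produces a lens with another base, cut along it. One of the parts contains a guard with base $ab$. This part is a frame with fewer guards in which $ab$ is not an edge. Apply the induction hypothesis to it, keep the other part still, and use Lemma~\ref{lem:lift}. The conclusion is preserved by the projective maps used there.

Otherwise there are flat guards, all with other bases. Move one of them slightly across its base, move the others slightly back into their wedges, and insert that base as an edge. The result is a frame with one guard fewer. Apply the induction hypothesis and then delete the new edge.
\end{proof}

We now complete the proof of Proposition~\ref{prop:patch}. Let $\Gamma_0,\Gamma_1$ be equivalent patches. By Lemma~\ref{lem:base} we may assume that they have a non-empty wedge, with base $ab$ say. In both patches, insert a guard close to the apex of each non-empty wedge with base $ab$. The patches remain equivalent and have the same non-empty wedges as before.

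If $ab$ is an edge, any of these guards defines a lens in both patches. Cut along it. Corresponding parts are equivalent and have fewer non-empty wedges, so the induction hypothesis and Lemma~\ref{lem:lift} finish the proof.

Suppose that $ab$ is not an edge. The triangles $\Delta_g$ of the new guards on one side of $ab$ are nested. The side of a guard is determined by the rotation at its apex, and the nesting order of two guards $g,g'$ by the orientation of the cycle $agbg'$. So the innermost guard on each side is the same in both patches.

Complete each patch separately to a frame in which $ab$ is not an edge, apply Lemma~\ref{lem:target}, and delete the elements added by the completion. Stop the morph early if a guard with base $ab$ becomes flat. Such a guard is innermost on its side, since otherwise another guard would lie on one of its edges. There are two cases.
\begin{itemize}
\item \emph{All the new guards are on one side of $ab$.} Two of them cannot form a convex quadrilateral $agbh$ before one becomes flat. So in both patches the innermost guard becomes flat. Move it slightly across $ab$ and insert the edge $ab$, which empties its wedge. The resulting patches are equivalent and have fewer non-empty wedges, so the induction hypothesis applies.
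\item \emph{There are new guards on both sides.} Let $g,h$ be the two innermost ones. If the morph ends with a flat guard, then $agbh$ is strictly convex just before the end. Otherwise it is strictly convex at the end, since its angles at $a$ and $b$ are at most those of the quadrilateral given by Lemma~\ref{lem:target}. So both patches can be morphed to have the lens $agbh$. Cut along it, and conclude by the induction hypothesis and Lemma~\ref{lem:lift}.
\end{itemize}
Deleting all auxiliary vertices and edges gives a morph from $\Gamma_0$ to $\Gamma_1$. This proves Proposition~\ref{prop:patch}, and with it Theorem~\ref{thm:main}.

\section{Implications of Theorem~\ref{thm:main} and Its Proof}\label{sec:impl}

When all kite edges are present and uncrossed, no guard has to retreat, and the remaining operations can be counted.

\begin{proof}[of Theorem~\ref{thm:linear}]
Enclose both drawings in the same triangle and insert a guard into each non-empty wedge. A $1$-planar drawing has $O(n)$ crossings, so this adds $O(n)$ vertices. Each $\Delta_g$ is a lens bounded by three uncrossed edges. Any two of these lenses are nested or have disjoint interiors.

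Cut off all maximal lenses. The remaining patch has only empty wedges, and we morph it by Lemma~\ref{lem:base} with its outer triangle fixed. Beforehand, we bring each maximal lens to its thin placement in one linear step. In this placement each vertex of the lens is a fixed linear function of $a$ and $b$, so it follows every linear step linearly. Afterwards, one more step per lens moves its guard to the target position, with the contents following affinely. We then recurse inside each lens, keeping its triangle fixed.

There are $O(n)$ lenses, and each vertex is an inner vertex in at most one application of Lemma~\ref{lem:base}. The total number of steps is therefore $O(n)$. Planar drawings satisfy the hypothesis of the theorem, and some pairs of them need $\Omega(n)$ linear steps~\cite{alamdari}.
\end{proof}

Angelini et al.~\cite{abmp} applied their theorem to straight-line $1$-planar drawings with the maximum number $4n-9$ of edges, and to IC-planar drawings (those whose crossed edges form a matching) that contain all kite edges. Both families satisfy the hypothesis of Theorem~\ref{thm:linear}, so they can be morphed in $O(n)$ steps. Theorem~\ref{thm:main} also covers IC-planar drawings with missing kite edges.

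Thomassen~\cite{thom88} characterized the $1$-plane graphs that can be drawn with straight edges. Theorem~\ref{thm:main} adds that such a drawing is unique up to deformation.

\begin{corollary}
The space of straight-line drawings of a $1$-plane graph is either empty or path-connected.
\end{corollary}

\section{Open Problems}\label{sec:open}

Topological equivalence is the only obstruction to morphing $1$-planar drawings. The main remaining question is quantitative. (i)~Do $O(n)$ linear steps suffice for all $1$-planar drawings? We could neither prove nor refute this. The motion in Lemma~\ref{lem:retreat} is not linear, and the number of steps obtained by approximating it depends on how close the vertices come to the crossed edges. (ii)~Is every non-empty space of straight-line drawings of a $1$-plane graph contractible once an enclosing triangle is added and held fixed?

\end{document}
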